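\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Dl}{\triangle}
\newcommand{\Gd}{\mathbf{G}^{\triangle}_{\infty}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\val}[1]{\|#1\|_{\I}}
\newcommand{\nm}[1]{\widehat{#1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\CSsat}{\mathcal{S}_{\mathrm{sat}}}
\newcommand{\CSval}{\mathcal{S}_{\mathrm{val}}}

\title{Order clauses for G\"odel logic with $\Dl$:\\
one short proof for validity and satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

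\begin{abstract}
Baaz, Ciabattoni and Ferm\"uller reduced validity and 1-satisfiability of
conjunctions of prenex formulas of G\"odel logic with $\Dl$, in polynomial
time, to (un)satisfiability of order clauses over dense total orders with
endpoints. We give a short proof of this theorem. A quantifier is translated
in the same way as a connective, by clauses that determine its truth value. No
separate Skolemization step remains, and one argument serves for both
problems. The only result quoted is Cantor's theorem on countable dense
orders. The proof applies to all closed formulas, prenex or not.
\end{abstract}

\section{Introduction}

A classical formula is usually prepared for resolution by first removing its
quantifiers and then its connectives. The first step rests on the fact that a
true existential statement has a witness. In $\Gd$, first-order G\"odel logic
with the projection operator $\Dl$ of~\cite{Baaz96}, quantifiers denote suprema
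and infima in $[0,1]$, and these need not be attained. Baaz, Ciabattoni and
Ferm\"uller \cite[Section~4.1]{BCF12}, building on \cite{BCF01,BF10}, proved
that conjunctions of prenex formulas still have clause forms, computable in
polynomial time, both for validity and for 1-satisfiability. The clauses speak
about a dense total order with endpoints, so that they can be processed by
ordered chaining~\cite{BG94}.

The proof in \cite{BCF12} keeps the classical order of steps. For validity it
establishes a Herbrand theorem by semantic trees and verifies an algorithm for
de-Skolemization. For 1-satisfiability it develops a different Skolemization
in two stages. Both results are then put into definitional normal form, with a
second appeal to the Herbrand theorem, and finally into clause form. Baaz,
Gamsakhurdia and Loli\'c \cite{BGL25} have since given a short semantic
justification of prenex Skolemization for validity, which can replace
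de-Skolemization. Their argument for 1-satisfiability reduces it to classical
satisfiability, which is not possible in the presence of~$\Dl$. Guller
\cite{Gul12,Gul15,Gul23} translates arbitrary formulas in polynomial time, but
his clauses retain quantified atoms $\forall x\,p(\ldots)$ and
$\exists x\,p(\ldots)$, so they are not order clauses in the above sense. The
quantifiers are handled by a dedicated hyperresolution calculus, which creates
witnesses during the derivation.

Our aim is to prove the theorem of \cite{BCF12} by a single translation. A
number $u\in[0,1]$ is the infimum of a $[0,1]$-valued function $g$ if and only
if, for some function $f$,
\[
  u\le g(y)\ \text{ for all } y,
  \qquad\text{and}\qquad
  z\le u\ \text{ or }\ g(f(z))<z\ \text{ for all } z\in[0,1].
\]
These two conditions already have the shape of order clauses. Since they fix
the value of a quantified formula exactly, it does not matter where that
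formula occurs, or whether we ask for validity or for 1-satisfiability. All
that has to be shown is how to pass from interpretations to models of the
clauses and back. We need no Herbrand theorem, no laws for shifting
quantifiers, no intermediate normal form and no completeness theorem.

Several ingredients are borrowed. Naming subformulas is the classical
structural translation~\cite{PG86}, and the clauses for the connectives are
those of \cite{BCF12}, less a redundant one. A fresh monadic predicate, together
with Skolem functions having an extra argument, is used in \cite{BF10,BCF12} to
approximate the value~$1$; we use this device at every truth value. Our
quantifier clauses can be seen as a static form of Guller's quantifier rules.
Interposing an arbitrary truth value is familiar from the density rule of
Takeuti and Titani~\cite{TT84} and from the shifts with propositional
quantifiers in~\cite{BaG24}. Describing many-valued interpretations as
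classical structures is a known technique (see, e.g.,~\cite{DGN16}), and
embedding a countable chain into the rationals is a standard step in
completeness proofs for G\"odel logic \cite{Horn69,Tak87}.

Section~\ref{sec:Gd} fixes the definitions. Section~\ref{sec:trans} presents
the translation and proves one lemma for each direction. In
Section~\ref{sec:TP} the theorem is read off from these two lemmas.

\section{G\"odel Logic with $\Dl$ and Order Clauses}\label{sec:Gd}

Formulas of $\Gd$ are built from atoms by $\wedge,\vee,\to,\Dl,\forall$
and~$\exists$, and $\neg F$ stands for $F\to\bot$. There is no identity
predicate. Constants count as nullary function symbols, and $\bot,\top$ as
nullary predicate symbols.

An \emph{interpretation} $\I$ has a domain $D\neq\emptyset$ and provides a map
$g^\I\colon D^k\to D$ for each $k$-ary function symbol $g$ and a map
$p^\I\colon D^k\to[0,1]$ for each $k$-ary predicate symbol $p$, with
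$\bot^\I=0$ and $\top^\I=1$. We write $\val{F(\bar a)}$ for the truth value of
$F$ when its free variables are assigned the elements $\bar a$ of~$D$. Atoms
are evaluated as usual, $\wedge$ and $\vee$ as minimum and maximum, and
$\forall$ and $\exists$ as infimum and supremum over~$D$. The remaining truth
functions are
\[
  u\to v=\begin{cases}1&\text{if }u\le v\\ v&\text{if }u>v,\end{cases}
  \qquad\qquad
  \Dl u=\begin{cases}1&\text{if }u=1\\ 0&\text{if }u<1.\end{cases}
\]

\begin{defi}
A closed formula $A$ is \emph{valid} if $\val{A}=1$ for every $\I$, and
\emph{1-satisfiable} if $\val{A}=1$ for some~$\I$.
\end{defi}

The target of the translation is the same as in \cite{BCF12}. It is a fragment
of classical one-sorted logic in which the atoms of $\Gd$ play the role of
terms.

\begin{defi}
An \emph{order literal} has the form $s<t$ or $s\le t$ with atoms $s,t$. An
\emph{order clause} is a finite set of order literals, read as the universal
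closure of their disjunction.

A \emph{DTOE-model} $\M$ is a set with a dense strict total order $<$, whose
reflexive closure is~$\le$, and with an operation on this set for every
function symbol and every predicate symbol. The elements $\bot^\M<\top^\M$ must
be the least and the greatest one. We write $s^\M(\bar a)$ for the value of a
term or atom $s$ at~$\bar a$. A set of order clauses is
\emph{DTOE-satisfiable} if it holds in some DTOE-model.
\end{defi}

We use one textbook fact.

\begin{prop}[Cantor; see \cite{Ros82}, Chapter~2]\label{prop:cantor}
Every countable dense total order with distinct least and greatest elements is
isomorphic to $\mathbb{Q}\cap[0,1]$.
\end{prop}

\section{Structural Translation to Order Clauses}\label{sec:trans}

Throughout this section $A$ is an arbitrary closed formula. The predicate
symbols $q,p_F$, the function symbols $f_F,e_p,d$ and the variable $z$ below
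are new.

\begin{defi}\label{def:trans}
Let $F$ be a subformula of $A$ with free variables~$\bar x$. Its \emph{name}
$\nm F$ is $F$ itself if $F$ is atomic, and the atom $p_F(\bar x)$ otherwise.
For non-atomic $F$ the set $\cl(F)$ consists of the following clauses.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
F & \cl(F)\\ \hline
G\wedge H & \{\nm F\le\nm G\},\quad \{\nm F\le\nm H\},\quad
            \{\nm G\le\nm F,\ \nm H\le\nm F\}\\
G\vee H   & \{\nm G\le\nm F\},\quad \{\nm H\le\nm F\},\quad
            \{\nm F\le\nm G,\ \nm F\le\nm H\}\\
G\to H    & \{\nm H<\nm G,\ \top\le\nm F\},\quad
            \{\nm G\le\nm H,\ \nm F\le\nm H\},\quad \{\nm H\le\nm F\}\\
\Dl G     & \{\nm G<\top,\ \top\le\nm F\},\quad
            \{\top\le\nm G,\ \nm F\le\bot\}\\
\forall y\,G(y,\bar x) & \{\nm F\le\nm G(y,\bar x)\},\quad
            \{q(z)\le\nm F,\ \nm G(f_F(z,\bar x),\bar x)<q(z)\}\\
\exists y\,G(y,\bar x) & \{\nm G(y,\bar x)\le\nm F\},\quad
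            \{\nm F\le q(z),\ q(z)<\nm G(f_F(z,\bar x),\bar x)\}
\end{array}
\]
The set $\Def(A)$ consists of all these clauses together with
\begin{gather}
  \{q(e_p(\bar x))\le p(\bar x)\},\qquad \{p(\bar x)\le q(e_p(\bar x))\},
  \tag{Q1}\label{Q1}\\
  \{q(y)\le q(x),\ q(x)<q(d(x,y))\},\qquad
  \{q(y)\le q(x),\ q(d(x,y))<q(y)\}.
  \tag{Q2}\label{Q2}
\end{gather}
In \eqref{Q1}, $p$ runs through $\bot$, $\top$, the predicate symbols of $A$
and the symbols $p_F$, and $\bar x$ is a tuple of distinct variables matching
the arity of~$p$.
\end{defi}

Thus \eqref{Q1} says that every value of an atom is a value of $q$, and
\eqref{Q2} says that the values of $q$ are densely ordered. The first four rows
of the table just spell out the truth functions:
\begin{itemize}
\item[$(\ast)$] Let $F$ be formed by a connective, and give the atoms values in
$[0,1]$, with $\bot=0$ and $\top=1$. Then $\cl(F)$ holds if and only if the
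value of $\nm F$ results from those of $\nm G$ (and $\nm H$) by the truth
function of that connective.
\end{itemize}
For $\wedge$ and $\vee$ this is the definition of minimum and maximum. For
$\to$ the clauses reduce to $\nm F=1$ if $\nm G\le\nm H$, and to
$\nm F=\nm H$ otherwise. For $\Dl$ they reduce to $\nm F=1$ if $\nm G=1$, and
to $\nm F=0$ otherwise.

\subsection{From Interpretations to Dense Orders}

In this direction we choose approximate witnesses. As a DTOE-model has only
one sort, we also have to code domain elements by truth values.

\begin{lem}\label{lem:forth}
For every interpretation $\I$ there is a DTOE-model $\M$ of $\Def(A)$, based on
$[0,1]$ with its usual order, such that $\nm A^\M=\val{A}$.
\end{lem}

\begin{proof}
Let $D$ be the domain of~$\I$. For each subformula $F=\forall y\,G$, each
$r\in[0,1]$ and each tuple $\bar a$ over $D$, the definition of the infimum
lets us choose $w_F(r,\bar a)\in D$ such that
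\begin{equation}\label{eq:wit}
  \val{F(\bar a)}<r\quad\Longrightarrow\quad
  \val{G(w_F(r,\bar a),\bar a)}<r .
\end{equation}
For $F=\exists y\,G$ do the same with $>$ in place of~$<$.

Let $E$ be the closure of one element of $D$ under the maps $g^\I$, for $g$
in~$A$, and the maps $w_F(r,\cdot)$. These are at most continuum many finitary
operations, so $E$ has at most continuum many elements. Hence there are maps
$\pi\colon[0,1]\to E$ and $\iota\colon E\to[0,1]$ with
$\pi\circ\iota=\mathrm{id}_E$. Define $\M$ on $[0,1]$ as follows, where the
first line covers the symbols of $A$ and $\bot,\top$:
\begin{gather*}
  g^\M(\bar a)=\iota\bigl(g^\I(\pi\bar a)\bigr),\qquad
  p^\M(\bar a)=p^\I(\pi\bar a),\\
  f_F^\M(r,\bar a)=\iota\bigl(w_F(r,\pi\bar a)\bigr),\qquad
  p_F^\M(\bar a)=\val{F(\pi\bar a)},\\
  q^\M(r)=r,\qquad e_p^\M=p^\M,\qquad d^\M(r,r')=(r+r')/2 .
\end{gather*}
Here $\pi$ acts on tuples componentwise, and truth values are computed in $\I$
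itself, with quantifiers ranging over all of~$D$.

The last line makes \eqref{Q1} and \eqref{Q2} true. The first line gives
$\pi(t^\M(\bar a))=t^\I(\pi\bar a)$ for all terms $t$ of~$A$. Therefore
\[
  \nm F^\M(\bar a)=\val{F(\pi\bar a)}
\]
holds for atomic subformulas $F$, and for the others it holds by definition.
So the clauses for the connectives are true by~$(\ast)$. For $F=\forall y\,G$
the first clause states $\val{F(\pi\bar a)}\le\val{G(\pi b,\pi\bar a)}$, which
is true. The second clause is \eqref{eq:wit} at $\pi\bar a$, because
$\pi(f_F^\M(r,\bar a))=w_F(r,\pi\bar a)$. For $F=\exists y\,G$ reverse the
inequalities.
\end{proof}

\subsection{From Dense Orders to Interpretations}

In the other direction we identify the values of $q$ with the rationals of
$[0,1]$. These are enough to test infima and suprema of real numbers.

\begin{lem}\label{lem:back}
For every DTOE-model $\M$ of $\Def(A)$ there is an interpretation $\I$ such
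that $\val{A}=1$ if and only if $\nm A^\M=\top^\M$.
\end{lem}

\begin{proof}
Let $D$ be the set of values in $\M$ of the variable-free terms built from the
function symbols of $\Def(A)$. It is countable, contains $e_\bot^\M$, and is
closed under the operations for these symbols. Put $V=\{q^\M(c)\mid c\in D\}$.
By \eqref{Q1}, $V$ contains $p^\M(\bar a)$ for every predicate symbol $p$ of
$\Def(A)$ and all $\bar a$ over $D$; in particular it contains $\bot^\M$ and
$\top^\M$. By \eqref{Q2} it is densely ordered. So
Proposition~\ref{prop:cantor} yields an order isomorphism
$h\colon V\to\mathbb{Q}\cap[0,1]$, which sends $\bot^\M$ to $0$ and $\top^\M$
to~$1$.

Define $\I$ on the domain $D$, for all symbols of $\Def(A)$, by
\[
  g^\I(\bar a)=g^\M(\bar a),\qquad p^\I(\bar a)=h\bigl(p^\M(\bar a)\bigr).
\]
Then $\val{s(\bar a)}=h(s^\M(\bar a))$ for every atom~$s$. Hence the clauses of
$\Def(A)$ remain true when their variables range over $D$ and their atoms are
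evaluated in~$\I$. Moreover $q^\I$ takes every rational value in $[0,1]$.

We show by induction on the subformula $F$ that
$\val{\nm F(\bar a)}=\val{F(\bar a)}$ for all $\bar a$ over~$D$. For atoms
there is nothing to prove, and the connectives are covered by~$(\ast)$. Let
$F=\forall y\,G$ and put
\[
  u=\val{\nm F(\bar a)},\qquad
  v=\val{F(\bar a)}=\inf_{b\in D}\val{\nm G(b,\bar a)},
\]
where the last equation uses the induction hypothesis. The first clause of
$\cl(F)$ gives $u\le v$. If $u<v$, pick $c\in D$ with $u<q^\I(c)<v$. The second
clause, with $c$ assigned to $z$, then gives
\[
  \val{\nm G(f_F^\I(c,\bar a),\bar a)}<q^\I(c)<v,
\]
although $v$ is a lower bound of all $\val{\nm G(b,\bar a)}$. So $u=v$. For
$F=\exists y\,G$ replace the infimum by the supremum and reverse the
inequalities.

Taking $F=A$ we obtain $\val{A}=h(\nm A^\M)$, which is $1$ if and only if
$\nm A^\M=\top^\M$.
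\end{proof}

\section{Theorem Proving}\label{sec:TP}

The clause sets for the two problems differ in one unit clause:
\[
  \CSsat(A)=\Def(A)\cup\bigl\{\{\top\le\nm A\}\bigr\},\qquad
  \CSval(A)=\Def(A)\cup\bigl\{\{\nm A<\top\}\bigr\}.
\]
The main theorem of \cite{BCF12} is the case of the following statement in
which all $A_i$ are prenex.

\begin{thm}\label{thm:main}
Let $A=\bigwedge_{1\le i\le m}A_i$, where the $A_i$ are closed formulas
of~$\Gd$. The sets of order clauses $\CSsat(A)$ and
$\CSval(A_1),\dots,\CSval(A_m)$ can be constructed in polynomial time, and
\begin{enumerate}[\upshape(a)]
\item $A$ is 1-satisfiable iff $\CSsat(A)$ is DTOE-satisfiable;
\item $A$ is valid iff $\CSval(A_i)$ is DTOE-unsatisfiable for every
      $i\in\{1,\dots,m\}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:forth} and~\ref{lem:back}, some interpretation gives $A$ the
value $1$ iff some DTOE-model of $\Def(A)$ satisfies $\top\le\nm A$. This
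is~(a). By the same lemmas, some interpretation gives $A_i$ a value below $1$
iff some DTOE-model of $\Def(A_i)$ satisfies $\nm{A_i}<\top$. Since $A$ is
valid iff all $A_i$ are, (b) follows.

A formula of length $n$ has at most $n$ subformulas and at most $n$ predicate
symbols. Definition~\ref{def:trans} therefore produces $O(n)$ clauses, each with
at most two literals and $O(n)$ symbols. They can be written down directly from
the parse tree, in polynomial time.
\end{proof}

\begin{exa}
The 1-satisfiable formula $A=\exists y\,p(y)\wedge\forall x\,\neg\Dl p(x)$
serves in \cite{BCF12} to show that standard Skolemization fails. For
$F=\exists y\,p(y)$ our clauses are
\[
  \{p(y)\le p_F\},\qquad \{p_F\le q(z),\ q(z)<p(f_F(z))\}.
\]
The other clauses of $\CSsat(A)$ force $p_F=\top$ and $p(x)<\top$ for all~$x$.
An exact witness $c$, with $p_F\le p(c)$, is therefore impossible. But the two
displayed clauses hold on $[0,1]$ with $p_F=1$, $q(r)=r$, $f_F(r)=(1+r)/2$,
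$p(r)=r$ for $r<1$, and $p(1)=0$.
\end{exa}

\begin{rem}
As in \cite{BCF12}, both sides of every literal are atoms and never variables.
The sets can thus be handed to the chaining calculus of \cite{BG94} in the way
described in \cite[Section~4.2]{BCF12}. Keeping this format is the only purpose
of~$q$. If variables are admitted as sides of literals, one may write $z$ for
$q(z)$ and omit \eqref{Q1} and \eqref{Q2}. Indeed, $q$ is the identity in the
model of Lemma~\ref{lem:forth}. Conversely, a DTOE-model of the shortened set
becomes one of $\Def(A)$ if we take the identity for $q$, put $e_p=p$, and
choose $d$ by density.
\end{rem}

\section{Conclusion}

The reduction of validity and 1-satisfiability in $\Gd$ to order clauses
follows from the definitions of infimum and supremum together with Cantor's
theorem, and it does not depend on prenex form. Our clause sets differ from
those of \cite{BCF12}, and we have not compared their behaviour in proof
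search. The Herbrand theorem and the de-Skolemization procedure of
\cite{BCF12} carry proof-theoretic information of their own, which we have
neither used nor reproved.

\end{document}
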